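# A short proof of the Gibbons–Hawking Ansatz for quaternionic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionaş described quaternionic Kähler $4n$-manifolds with $n+1$ commuting Killing fields by an explicit Ansatz with linear field equations. We give a short, self-contained proof, valid in every dimension and signature. Existence follows from a quaternionic form of Euler's identity. The converse follows from expansion in a basis and $d^2=0$. We also show that the converse needs a nondegeneracy condition absent from the original statement. The condition is necessary and sufficient, and it is automatic for Riemannian metrics of positive scalar curvature.

## 1. Introduction

### Previous work

Hyperkähler $4m$-manifolds with $m$ commuting triholomorphic Killing fields are described by the generalized Gibbons–Hawking Ansatz [HKLR, PP, Bi]. Calderbank and Pedersen [CP] found the quaternionic Kähler analogue in dimension four, and Fine [Fi] gave a twistor proof of their result. Higher dimensions were studied by supergravity methods in [dWRV, dWS], where the potential $U$ below already appears. The general theorem is due to Ionaş [I1], and we use its final form [I2, §4.5].

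The proof in [I2] is the simplest I know that covers all dimensions. It uses:

- the generalized Gibbons–Hawking construction and the classification in [Bi];
- Swann's correspondence [Sw] in both directions, with the lifting of Killing fields;
- a criterion for a Gibbons–Hawking space to be a cone, followed by a gauge fixing;
- a covariant calculus on the space $\operatorname{Im}\mathbb{HP}^n$, in which the metric and field equations are reduced.

A direct check of existence is also outlined in [I2, §4.4]. It rests on a "somewhat involved and rather technical exercise" which is not written out.

### What is new

The proof below uses none of these results.

**Existence.** The field equations give a single quaternionic identity, (11). Multiplying it by the position vector and applying Euler's identity gives the quaternionic Kähler structure equation directly on $M$.

**Converse.** The Killing fields and their moment maps form a quaternionic basis of $TM\oplus\mathbb H$, and the Ansatz is Parseval's formula in this basis. We adjoin a variable $q\in\mathbb H^\times$, read the field equations off $d^2=0$, and set $q=1$. There is no reduction to compute and no gauge to fix.

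The forms $h$ and $e$ used below come from [I2]. The tensors (12) are Swann's, although we never need them to be hyperkähler. The comparison of coefficients in §5 is the elementary calculation behind [PP].

**A correction.** The converse in [I2] is asserted for every locally free action. In that generality it is false, even for Riemannian metrics and even if one may change the action (§7). The argument in [I2] applies a classification of positive definite hyperkähler metrics to a Swann bundle which may be indefinite. We prove the existence statement in full, and we prove the converse for exactly those actions for which it holds.

## 2. The theorem

### Conventions

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H$, with standard basis $u_1,u_2,u_3$. Write $v\cdot w=\operatorname{Re}(\bar vw)$, so that $vw=-v\cdot w+v\times w$ for imaginary $v,w$. The indices $I,J,K$ run over $0,\dots,n$, where $n\ge1$, and $i,j$ run over $1,2,3$. Repeated indices are summed. For $\mathbb H$-valued 1-forms,
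$$(\alpha\wedge\beta)(Y,Z)=\alpha(Y)\beta(Z)-\alpha(Z)\beta(Y).$$

A *Hermitian form* on a right $\mathbb H$-module is a real bilinear form with $H(Y,Zq)=H(Y,Z)q$ and $H(Z,Y)=\overline{H(Y,Z)}$.

An almost quaternion-Hermitian structure on $M^{4n}$ is given locally by a *frame*. This is a right $\mathbb H$-module structure on $TM$ with a nondegenerate Hermitian form $g+\omega$, where $g$ is real and $\omega=\omega_iu_i$ is imaginary. In the usual notation, $I_iY=-Yu_i$ and $\omega_i=g(\cdot,I_i\cdot)$. Two frames differ locally by $\omega\mapsto\bar\gamma\omega\gamma$, where $\gamma$ is a function with values in the unit quaternions.

The structure is *quaternionic Kähler*, with constant reduced scalar curvature $s\neq0$, if there is an imaginary 1-form $\theta$ with
$$\nabla\omega=-[\theta,\omega], \tag{1}$$
$$d\theta+\theta\wedge\theta=s\,\omega. \tag{2}$$
Here $\nabla$ is the Levi-Civita connection of $g$, which may be indefinite. These are the standard structure equations [AM]. For $n=1$ they say that $g$ is self-dual Einstein. Equation (1) determines $\theta$, and a change of frame replaces $\theta$ by $\bar\gamma\theta\gamma+\bar\gamma\,d\gamma$.

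We use two standard facts, both proved in the Appendix.

**(F1)** Equation (2) implies equation (1).

**(F2)** Killing fields of a quaternionic Kähler manifold preserve $Q=\operatorname{span}(I_1,I_2,I_3)$.

Let $X^0,\dots,X^n$ generate a locally free isometric $\mathbb R^{n+1}$-action. By (F2), transporting a frame from a local transversal along the orbits gives an invariant frame. Then $\theta$ is invariant too. Put $\nu^I=-\theta(X^I)$. Cartan's formula and (2) give
$$d\nu^I+2\theta\times\nu^I=s\,\iota_{X^I}\omega,$$
which is the equation defining the Galicki–Lawson moment maps [GL].

Passing to another invariant frame rotates all the $\nu^I$ together. Hence the matrix
$$G^{IJ}=s\,g(X^I,X^J)+2\,\nu^I\cdot\nu^J \tag{3}$$
is well defined. We call the action *nondegenerate at $p$* if $G(p)$ is invertible. If $sg$ is positive definite, then so is $G$.

### The data

The group $\mathbb H^\times/\{\pm1\}=\mathbb R_+\times SO(3)$ acts on $(\operatorname{Im}\mathbb H)^{n+1}$ by $x^I\mapsto\bar qx^Iq$. It acts freely and properly on the set where the $x^I$ span at least a plane. The quotient of this set is $\operatorname{Im}\mathbb{HP}^n$, of dimension $3n-1$.

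Let $\mathscr S\subset\operatorname{Im}\mathbb{HP}^n$ be open, let $S$ be its preimage, and let $\rho:\mathscr S\to S$ be a section. The inhomogeneous coordinates of [I2] are such sections. Changes of section are treated in §6.

A real function $f$ on $S$ has *weight $k$* if $f(\bar qxq)=|q|^{2k}f(x)$. Write $\partial_{Ii}=\partial/\partial x^I_i$ and $\partial_I=u_i\partial_{Ii}$. The sections of $E^{(k,\mathbf 1)}$ in [I2] and their covariant derivatives are, by definition, $f\circ\rho$ and $(\partial_If)\circ\rho$.

The data of the Ansatz are therefore a real symmetric matrix $U_{IJ}$ of weight $-1$, and a connection form $\eta_I=d\psi_I+\mathscr A_I$ on a principal $\mathbb R^{n+1}$-bundle $M\to\mathscr S$. The field equations are:

**(I)** $P_{IJK}:=\partial_IU_{JK}$ is totally symmetric.

**(II)** $d\eta_I=\rho^*F_I$, where $F_I:=\tfrac12P_{IJK}\cdot(dx^J\wedge dx^K)$.

Put $U=2U_{IJ}\,x^I\cdot x^J$, and assume that $U$ and $\det(U_{IJ})$ vanish nowhere. Set
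$$\nu^I=\rho^I/U(\rho),\qquad W_{IJ}=U(\rho)\,U_{IJ}(\rho),$$
and let $W^{IJ}$ be the inverse matrix. For a constant $s\ne0$, the *Ansatz* is
$$\begin{aligned}
\theta&=-W_{IJ}\,\nu^I\times d\nu^J-\nu^I\eta_I,\\
s\,\omega&=-\tfrac12W_{IJ}\,D\nu^I\wedge D\nu^J-D\nu^I\wedge\zeta_I,\\
s\,g&=W_{IJ}\,D\nu^I_i\otimes D\nu^J_i+W^{IJ}\zeta_I\otimes\zeta_J,
\end{aligned}\tag{4}$$
where
$$D\nu^I=d\nu^I+2\theta\times\nu^I,\qquad \zeta_I=\eta_I+2W_{IJ}\,\nu^J\cdot\theta .$$
These are the formulas of [I2], with its symmetric products written out as $\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$.

> **Theorem.**
>
> **(a)** The Ansatz defines a quaternionic Kähler structure on $M$. The fields $X^I=\partial/\partial\psi_I$ generate a free isometric action with moment maps $\nu^I$, and $G^{IJ}=W^{IJ}$.
>
> **(b)** A quaternionic Kähler $4n$-manifold of any signature, with a locally free isometric $\mathbb R^{n+1}$-action, arises in this way near a point $p$ if and only if the action is nondegenerate at $p$. This always holds when $sg$ is positive definite.
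>
> **(c)** The map $U_{IJ}\mapsto U$ is a bijection from symmetric matrices of weight $-1$ satisfying (I) to functions of weight $1$ satisfying $\partial_I\times\partial_JU=0$. Its inverse is $U_{IJ}=\frac14\partial_I\cdot\partial_JU$.

## 3. Preliminaries

### Euler's identity

If $f$ has weight $k$, then $x^I\cdot\partial_If=kf$ by homogeneity, and $x^I\times\partial_If=0$ by rotation invariance. Together these say
$$x^I\,\partial_If=-kf. \tag{5}$$
In particular,
$$x^IP_{IJK}=U_{JK}. \tag{6}$$
If (I) holds, it follows that
$$\partial_KU=4U_{KJ}x^J-2x^Jx^IP_{IJK}=2U_{KJ}x^J. \tag{7}$$

### The Ansatz as an orthogonal projection

An invertible real symmetric matrix $W$ defines a nondegenerate Hermitian form $\langle v,w\rangle=W_{IJ}\bar v^Iw^J$ on $\mathbb H^{n+1}$. For an $\mathbb H^{n+1}$-valued 1-form $h$, let $\langle h,h\rangle$ denote the tensor $W_{IJ}\bar h^I\otimes h^J$.

If $h^I=W^{IJ}\alpha_J+v^I$, with $\alpha_J$ real and $v^I$ imaginary, then expanding gives
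$$\begin{aligned}
\operatorname{Re}\langle h,h\rangle&=W_{IJ}\,v^I_i\otimes v^J_i+W^{IJ}\alpha_I\otimes\alpha_J,\\
\operatorname{Im}\langle h,h\rangle&=\tfrac12W_{IJ}\,\bar h^I\wedge h^J=-\tfrac12W_{IJ}\,v^I\wedge v^J-v^I\wedge\alpha_I .
\end{aligned}\tag{8}$$

**Lemma.** Take any such matrix function $W$, imaginary functions $\nu^I$ and real 1-forms $\eta_I$. Put $h^I=W^{IJ}\eta_J+d\nu^I$. Suppose that $\langle\nu,\nu\rangle=\frac12$ and that $\langle\nu,h\rangle$ is imaginary. Then the formulas (4) read
$$\theta=\langle\nu,h\rangle,\qquad s(g+\omega)=\langle e,e\rangle=\langle h,h\rangle-2\,\bar\theta\otimes\theta, \tag{9}$$
where $e=h-2\nu\theta$ is the orthogonal projection of $h$ to $\nu^\perp$.

*Proof.* We have
$$\langle\nu,h\rangle=-\nu^I(\eta_I+W_{IJ}\,d\nu^J), \tag{10}$$
whose imaginary part is the first line of (4). Next, $-\nu^I\theta=\nu^I\cdot\theta+\theta\times\nu^I$, so $e^I=W^{IJ}\zeta_J+D\nu^I$. Applying (8) to $e$ gives the other two lines of (4). The last equality in (9) is Pythagoras' theorem for $h=e+2\nu\theta$. ∎

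## 4. Proof of (a)

**Normalization.** Replacing $U_{IJ}(x)$ by $-U_{IJ}(-x)$ and $\rho$ by $-\rho$ preserves (I), (II), $\nu$ and $W$, and changes the sign of $U(\rho)$. So on each component of $\mathscr S$ we may assume $U>0$. Then $\nu$ is itself a section, with $U(\nu)=1$ and $W_{IJ}=U_{IJ}(\nu)$.

The form $F_I$ is invariant under dilations. Its contraction with the radial vector field is $P_{IJK}\cdot(x^J\times dx^K)$, which vanishes by (6). So $F_I$ descends to $S/\mathbb R_+$, and $d\eta_I=\rho^*F_I=\nu^*F_I$.

Now $\langle\nu,\nu\rangle=\frac12U(\nu)=\frac12$, and by (7),
$$\operatorname{Re}\langle\nu,h\rangle=W_{IJ}\,\nu^I\cdot d\nu^J=\tfrac12\,d\big(U(\nu)\big)=0 .$$
Hence the Lemma applies.

**The algebraic condition.** We claim that $e:T_pM\to\nu^\perp$ is an isomorphism. Both spaces have real dimension $4n$, so suppose $e(Y)=0$.

Then $d\nu(Y)=-2\theta(Y)\times\nu$ is tangent to a rotation orbit. Since $\nu$ is a section, $Y$ projects to zero in $\mathscr S$, and so $d\nu(Y)=0$. The $\nu^I$ span at least a plane, so $\theta(Y)=0$. Thus $\eta(Y)=\zeta(Y)=0$, and $Y=0$.

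The space $\nu^\perp$ is a nondegenerate quaternionic subspace of $\mathbb H^{n+1}$. Transporting its module structure by $e$ makes $g+\omega=s^{-1}\langle e,e\rangle$ a frame.

**The structure equation.** The key identity is
$$F_I+dU_{IJ}\wedge dx^J=-\tfrac12P_{IJK}\,dx^J\wedge dx^K, \tag{11}$$
with quaternion multiplication on the right-hand side. To check it, evaluate the right-hand side on vectors $v,w$. By (I), the result is
$$-P_{IJK}(v^J\times w^K)=P_{IJK}\cdot(v^J\times w^K)+(P_{IJK}\cdot v^J)\,w^K-(P_{IJK}\cdot w^K)\,v^J,$$
which is the value of the left-hand side.

Now differentiate (10), using the pullback of (11) by $\nu$ and then (6):
$$\begin{aligned}
d\theta&=-d\nu^I\wedge(\eta_I+W_{IJ}\,d\nu^J)+\tfrac12\,\nu^IP_{IJK}(\nu)\,d\nu^J\wedge d\nu^K\\
&=-d\nu^I\wedge\eta_I-\tfrac12W_{IJ}\,d\nu^I\wedge d\nu^J .
\end{aligned}$$
By (8) this is $\operatorname{Im}\langle h,h\rangle$, which by (9) equals $s\omega-\theta\wedge\theta$. So (2) holds, and the structure is quaternionic Kähler by (F1).

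Finally, all the forms are invariant under the $X^I$, and $\theta(X^I)=-\nu^I$. So the $X^I$ are Killing fields with moment maps $\nu^I$. Since $h^J(X^I)=W^{IJ}$, evaluating (9) on $(X^I,X^J)$ gives $G^{IJ}=W^{IJ}$. ∎

## 5. Proof of (b)

Nondegeneracy is necessary by (a). Assume it holds at $p$. Shrink $M$ to the product of a transversal $\Sigma$ and a ball in $\mathbb R^{n+1}$, on which $G$ is invertible and there is an invariant frame.

**Adjoining a variable.** On $N=M\times\mathbb H^\times$, with coordinate $q$ on the second factor, put
$$\phi=dq+\theta q,\qquad \Theta=\bar q\,\phi,\qquad H=s\,\bar q(g+\omega)q+2\,\bar\phi\otimes\phi. \tag{12}$$
The map $(Y,\dot q)\mapsto\big(Yq,\phi(Y,\dot q)\big)$ identifies each tangent space of $N$ with the right $\mathbb H$-module $TM\oplus\mathbb H$. For this module structure $H$ is Hermitian. By (2),
$$d\Theta=\bar q(d\theta+\theta\wedge\theta)q+\bar\phi\wedge\phi=\operatorname{Im}H. \tag{13}$$
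The vector field $E=(0,q)$ satisfies $H(E,\cdot)=2\Theta$.

**Parseval's formula.** Let the $X^I$ act on $N$ through the first factor. They preserve the tensors (12). Define
$$x^I=-\Theta(X^I)=\bar q\,\nu^Iq,\qquad h^I=H(X^I,\cdot).$$
By (13) and Cartan's formula, $\operatorname{Im}h^I=dx^I$.

The fields commute, so $dx^I(X^J)=0$. Thus the Gram matrix $H(X^I,X^J)$ is real, and by (3) it equals $|q|^2G^{IJ}$. It is invertible, so the $X^I$ form an $\mathbb H$-basis of $TN$, and $h$ maps each tangent space isomorphically onto $\mathbb H^{n+1}$.

Let $U_{IJ}$ be the inverse Gram matrix, and use it to define $\langle\ ,\ \rangle$. Every tangent vector expands as $Z=X^IU_{IJ}h^J(Z)$, so $H=\langle h,h\rangle$. Also $h^I(E)=\overline{2\Theta(X^I)}=2x^I$. Inserting $E$ once and then twice, we obtain
$$H=\langle h,h\rangle,\qquad \Theta=\langle x,h\rangle,\qquad |q|^2=2\langle x,x\rangle. \tag{14}$$

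Define real 1-forms $\eta_I$ by $h^I=U^{IJ}\eta_J+dx^I$. They are invariant and satisfy $\eta_I(X^J)=\delta_I^J$, so they form a connection. In particular $U_{IJ}$ and $d\eta_I$ descend to $\Sigma\times\mathbb H^\times$.

**Coordinates.** Since $h$ is an isomorphism, $dx=\operatorname{Im}h$ is surjective. By dimension,
$$x:\Sigma\times\mathbb H^\times\to(\operatorname{Im}\mathbb H)^{n+1},\qquad x=\bar q\nu q,$$
is a local diffeomorphism. So the $\mathbb H^\times$-orbit of $\nu(p)$ is four-dimensional, which means that the $\nu^I(p)$ span at least a plane. Moreover, $\nu$ induces a local diffeomorphism $\Sigma\to\operatorname{Im}\mathbb{HP}^n$.

After shrinking, we identify $\Sigma$ with its image $\mathscr S$. Then $\nu$ is a section, $x$ identifies $\Sigma\times(\mathbb H^\times/\{\pm1\})$ with $S$, and $U_{IJ}=|q|^{-2}(G^{-1})_{IJ}$ has weight $-1$.

**The field equations.** By (13), (14) and (8),
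$$d\Theta=-\tfrac12U_{IJ}\,dx^I\wedge dx^J-dx^I\wedge\eta_I .$$
The $u_1$-component of $d^2\Theta=0$ is
$$dx^K_1\wedge d\eta_K=dU_{IJ}\wedge dx^I_2\wedge dx^J_3 .$$
Evaluate this on the triples $(\partial_{K2},\partial_{I2},\partial_{J3})$, $(\partial_{K1},\partial_{I2},\partial_{J2})$ and $(\partial_{K1},\partial_{I2},\partial_{J3})$. The results are
$$\partial_{K2}U_{IJ}=\partial_{I2}U_{KJ},\qquad d\eta_K(\partial_{I2},\partial_{J2})=0,\qquad d\eta_K(\partial_{I2},\partial_{J3})=\partial_{K1}U_{IJ}.$$
The same relations hold with $1,2,3$ permuted cyclically. The first family is (I). The other two give every component of $d\eta_K$, and they say that $d\eta_K=F_K$.

**Setting $q=1$.** Pull everything back to $M\times\{1\}$. There
$$x=\nu,\qquad \Theta=\theta,\qquad H=s(g+\omega)+2\,\bar\theta\otimes\theta,\qquad d\eta_K=\nu^*F_K .$$
So (14) becomes (9) together with $U(\nu)=1$. By the Lemma, this is the Ansatz for the section $\rho=\nu$.

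If a section $\rho$ is prescribed in advance, first change the frame by an invariant $\gamma$ so that $\nu$ is a positive multiple of $\rho$. Then $U(\nu)=1$ gives $\nu=\rho/U(\rho)$, and $\nu^*F_K=\rho^*F_K$ as in §4. ∎

## 6. Proof of (c), and changes of section

Suppose (I) holds. Apply $\partial_J$ to (7) and use the conjugate of (6):
$$\partial_J\partial_KU=2P_{JKI}\,x^I+2U_{KJ}\,u_iu_i=-4U_{JK}.$$
The imaginary part of this equation is $\partial_J\times\partial_KU=0$. The real part is $U_{JK}=\frac14\partial_J\cdot\partial_KU$.

Conversely, let $U$ have weight $1$ and satisfy $\partial_I\times\partial_JU=0$. Then $U_{IJ}:=-\frac14\partial_I\partial_JU$ is real, symmetric and of weight $-1$. Associativity of $\mathbb H$ gives
$$\partial_KU_{IJ}=-\tfrac14\partial_K\partial_I\partial_JU=\partial_JU_{KI},$$
which is (I).

By (5), $x^I\partial_IU=-U$. Apply $\partial_{Jj}$, multiply on the right by $u_j$, and sum over $j$. Since $u_jvu_j=v$ for imaginary $v$, we get
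$$\partial_JU-4U_{IJ}x^I=-\partial_JU .$$
Hence $U=x^J\cdot\partial_JU=2U_{IJ}\,x^I\cdot x^J$. This completes the proof of the Theorem. ∎

**Remark (gluing charts).** As in [I2, §4.4], the form $\eta$ depends on the section. Let $\rho'=\lambda\,\bar\gamma\rho\gamma$, with $\lambda>0$ and $|\gamma|=1$. Put
$$\sigma=d\gamma\,\bar\gamma,\qquad \eta_I'=\eta_I-2W_{IJ}\,\nu^J\cdot\sigma .$$
Then $\nu'=\bar\gamma\nu\gamma$, $W'=W$ and $h'=\bar\gamma(h+2\nu\sigma)\gamma$. It follows that $\theta'=\bar\gamma\theta\gamma+\bar\gamma\,d\gamma$ and $e'=\bar\gamma e\gamma$. So $g'=g$ and $\omega'=\bar\gamma\omega\gamma$, and the two charts define the same structure. The proof of (b), applied to the frame $\omega'$, returns $\eta'$. Hence $\eta'$ solves (II) for $\rho'$.

## 7. Nondegeneracy cannot be omitted

This section is not needed for the proof of the Theorem. It uses a known family of metrics [dA+, Fo].

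Let $B^{4n-4}$ be a Riemannian hyperkähler manifold with parallel frame $g_B+\omega_B$, and suppose $\omega_B=-da$ for an imaginary 1-form $a$. Let $M_B=\mathbb R_+\times\operatorname{Im}\mathbb H\times B$, with coordinates $t,y$ on the first two factors and projection $\pi$ to $B$. Put
$$\alpha=dy+a,\quad \xi=dt+\alpha,\quad g+\omega=\frac{\bar\xi\otimes\xi}{t^2}+\frac{g_B+\omega_B}{t},\quad \theta=\frac{\alpha}{2t}.$$
Then
$$d\theta+\theta\wedge\theta=-\frac{2\,dt\wedge\alpha-\alpha\wedge\alpha}{4t^2}-\frac{\omega_B}{2t}=-\tfrac12\,\omega .$$
So $M_B$ is a Riemannian quaternionic Kähler manifold with $s=-\frac12$.

The translations $\partial/\partial y_i$ act freely and isometrically, with moment maps $-u_i/2t$. Their matrix (3) is
$$-\frac{\delta_{ij}}{2t^2}+\frac{2\,\delta_{ij}}{4t^2}=0 .$$
Thus two translations of real hyperbolic 4-space ($n=1$), or all three translations when $n=2$, give a free $\mathbb R^{n+1}$-action which is degenerate everywhere. In general no other action can be used instead.

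**Proposition.** Let $B$ be a ball in a K3 surface with a hyperkähler metric. Then every Killing field on a connected open subset of $M_B$ is a translation in $y$. Consequently, no open subset of the quaternionic Kähler 8-manifold $M_B$ is given by the Ansatz, for any action.

*Proof.* A Killing field on a connected set is determined by its restriction to any open subset. The K3 metric is analytic and not flat. So we may work on a small product set over which its curvature $R_B$ vanishes nowhere.

We first find the curvature of $M_B$. In normal coordinates $z$ centred at any point of $B$, the coefficients of $g_B$ and $\omega_B$ are constant up to $O(|z|^2)$. After shifting $y$ by a function on $B$, the form $a$ agrees with its flat model up to $O(|z|^3)$. Hence
$$g=g_0+t^{-1}\big(g_B-|dz|^2\big)+O(|z|^3),$$
where $g_0$ is the metric obtained from flat $B$, namely that of the quaternionic hyperbolic plane [Fo, §4.1].

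The two metrics have the same 1-jet along $z=0$. Therefore, as covariant tensors,
$$R=R_0+t^{-1}\pi^*R_B,$$
where $R_0$, the curvature of the hyperbolic model, is a universal expression in $g$ and $Q$.

By (F2), a Killing field $X$ preserves $t^{-1}\pi^*R_B$. The kernel of $R_B$ is a proper quaternionic subspace of a quaternionic line, so it is zero. Thus $X$ preserves, in turn:

- the distribution $\ker d\pi$ and its orthogonal complement $\mathcal H=\ker\xi$;
- the horizontal metric $t^{-1}\pi^*g_B$ and its volume form $\mu=t^{-2}\pi^*\mathrm{vol}_B$;
- the form $dt/t$, which is the only 1-form $\tau$ vanishing on $\mathcal H$ with $d\mu=-2\tau\wedge\mu$.

So $c=X(\log t)$ is constant, and $X$ projects to a local field $X_B$ with $\mathcal L_{X_B}g_B=c\,g_B$.

An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry [KN, Ch. VI, §6]. Hence the local flow maps of $X_B$ extend to homotheties of the K3 surface. Its volume is finite, so $c=0$. Its isometry group is finite by Bochner's theorem, so $X_B=0$.

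Therefore $X=f_i\,\partial/\partial y_i$. The form $\mathcal L_X\xi=u_i\,df_i$ vanishes on $\mathcal H$, so the $f_i$ are constant along $\mathcal H+[\mathcal H,\mathcal H]=\ker dt$. Finally, $X$ commutes with $t\partial_t$, the metric dual of $dt/t$. So the $f_i$ are constant.

Every locally free isometric $\mathbb R^3$-action on an open subset of $M_B$ thus has $G=0$, whereas $G$ is invertible for the Ansatz. ∎

## Appendix. The two standard facts

**Proof of (F1).** This fact is contained in [ABM]. We prove it by applying Hitchin's argument [Hi, Lemma 6.8] at a single point.

Both (1) and (2) are covariant under changes of frame, so we may assume $\theta_p=0$. Differentiating (2) then gives $(d\omega)_p=0$. We must show $(\nabla\omega)_p=0$, and by symmetry it suffices to treat $I_1$.

Let $L\subset TM\otimes\mathbb C$ be the $(-\sqrt{-1})$-eigenbundle of $I_1$. It satisfies $L=L^\perp$, and it is the kernel of $\Omega=\omega_2+\sqrt{-1}\,\omega_3$. For sections $Y,Z$ of $L$ we have $d\Omega(Y,Z,\cdot)=-\Omega([Y,Z],\cdot)$. Hence $[Y,Z]_p\in L$.

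Consider the tensor $T(V,Y,Z)=g(\nabla_VY,Z)$ at $p$. It is skew in $Y,Z\in L$.

- For $V\in L$ it is also symmetric in $V,Y$, by the bracket relation, so it vanishes.
- For $V\in\bar L$, note that $\nabla I_1$ exchanges $L$ and $\bar L$. This gives $0=d\omega_1(V,Y,Z)=(\nabla_V\omega_1)(Y,Z)=2\sqrt{-1}\,T(V,Y,Z)$.

So $\nabla$ preserves $L$ and $\bar L$ at $p$, which means $(\nabla I_1)_p=0$. ∎

**Proof of (F2).** Let $\mathfrak c$ be the bundle of skew endomorphisms commuting with $Q$. It is orthogonal to $Q$ for the trace form. Differentiating (1) and using (2) gives
$$R(Y,Z)-s\,\omega_j(Y,Z)\,I_j\in\mathfrak c .$$
So the curvature operator $\mathcal R$ on skew endomorphisms has image in $Q\oplus\mathfrak c$. Also $\operatorname{tr}\big(I_1R(Y,Z)\big)=-4ns\,\omega_1(Y,Z)$. By the pair symmetry of $R$, this says $\mathcal RI_1=\lambda I_1$ for a constant $\lambda\ne0$.

Let $X$ be a Killing field and put $A=\mathcal L_XI_1$. Then $\lambda A=\mathcal RA$ lies in $Q\oplus\mathfrak c$. Since $I_1^2=-1$, the endomorphism $A$ anticommutes with $I_1$. Hence $A=\frac12(A+I_1AI_1)$, and this lies in $Q$. The same argument applies to $I_2$ and $I_3$. ∎
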